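\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{thm-restate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ordiam}{\overrightarrow{\operatorname{diam}}}
\newcommand{\odep}{\vec{\rho}}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}

\title{The maximum oriented diameter of planar triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The oriented diameter $\ordiam(G)$ of a connected bridgeless graph $G$ is the smallest diameter of a strong orientation of $G$. Liu proved that $\ordiam(G)\le\frac{2n+44}{5}$ for every $n$-vertex planar triangulation $G$, and conjectured that $\ordiam(G)\le \frac n3+O(1)$. We prove this conjecture in the form $\ordiam(G)\le\frac{n+19}{3}$. For every $n\ge 4100$ we determine the maximum oriented diameter of an $n$-vertex planar triangulation exactly: it is $\lceil\frac n3\rceil$. For $4$-connected and $5$-connected planar triangulations we obtain the bounds $\frac{n+40}{4}$ and $\frac{n+69}{5}$, which are sharp up to the additive constants.
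\end{abstract}

\section{Introduction}\label{sec:introduction}

An \emph{orientation} of a graph replaces each edge by one of the two arcs with the same ends, and it is \emph{strong} if each vertex can be reached from each other vertex by a directed path. Robbins~\cite{Robbins} showed that the graphs with a strong orientation are precisely the connected bridgeless ones. The \emph{oriented diameter} of such a graph $G$ is
\[
\ordiam(G):=\min\{\diam(D): D\text{ is a strong orientation of }G\}.
\]
Chv\'atal and Thomassen~\cite{CT} proved that the largest oriented diameter of a bridgeless graph of diameter $d$ is of order $d^2$. In terms of the order $n$ and the minimum degree $\delta$, Ai, Chen and Feng~\cite{ACF} recently obtained the bound $\frac{3n}{\delta+1}+O(1)$.

This paper concerns \emph{planar triangulations}, that is, maximal planar graphs on at least four vertices. Mondal, Parthiban and Rajasingh~\cite{MPR} gave the upper bound $\frac n2+O(\sqrt n)$ for this class, and used nested triangles to show that the oriented diameter can be at least $\frac n3$ when $3$ divides $n$. Ge, Liu and Wang~\cite{GLW} proved the bound $\lceil\frac n2\rceil$ for all $2$-connected near triangulations other than seven small graphs. The best previous bounds that we know of are due to Liu~\cite{Liu}. They are $\frac{2n+44}{5}$ for all planar triangulations, $\frac{n+17}{3}$ for $4$-connected ones, and $\frac{10}{31}n+O(1)$ for $5$-connected ones. Liu conjectured that nested triangles are essentially the worst case.

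\begin{conjecture}[Liu~\cite{Liu}]\label{conj:main}
There is a constant $C$ such that $\ordiam(G)\le\frac n3+C$ for all $n$ and all planar triangulations $G$ on $n$ vertices.
\end{conjecture}

Our first theorem proves Conjecture~\ref{conj:main} and finds the correct leading term for each value of the connectivity. Every planar triangulation is $3$-connected, so the case $k=3$ covers all of them.

\begin{restatable}{theorem}{conn}\label{thm:conn}
Let $k\in\{3,4,5\}$ and let $G$ be a $k$-connected planar triangulation on $n$ vertices. Then
\[
\ordiam(G)\le \frac{n+4}{k}+4k-7.
\]
\end{restatable}

The three bounds are $\frac{n+19}{3}$, $\frac{n+40}{4}$ and $\frac{n+69}{5}$, and the first is smaller than $\frac{2n+44}{5}$ for every $n$. The coefficient $\frac1k$ cannot be lowered. Indeed, take $t\ge2$ concentric $k$-cycles, join consecutive cycles as in an antiprism, and add a vertex adjacent to all of the first cycle and a vertex adjacent to all of the last. The result is a $k$-connected planar triangulation with $n=kt+2$ vertices and diameter $t+1>\frac nk$.

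The same method gives a bound involving the ordinary diameter. It shows that a triangulation whose oriented diameter is close to $\frac n3$ also has diameter close to $\frac n3$.

\begin{restatable}{theorem}{stab}\label{thm:stab}
Let $G$ be a planar triangulation on $n$ vertices. Then
\[
\ordiam(G)\le\frac{n+\diam(G)}{4}+10.
\]
\end{restatable}

We use this to remove the additive constant for large $n$, which is our main result.

\begin{restatable}{theorem}{exact}\label{thm:exact}
Let $G$ be a planar triangulation on $n\ge4100$ vertices. Then
\[
\ordiam(G)\le\ceil{\frac n3}.
\]
\end{restatable}

Theorem~\ref{thm:exact} is sharp for every $n\ge 4100$. Let $P_n^3$ be the graph on $\{1,\dots,n\}$ in which $i$ and $j$ are adjacent when $1\le|i-j|\le3$. It is a planar triangulation, since each vertex $j\ge4$ can be drawn in a face bounded by the preceding three. The distance between $1$ and $n$ is $\lceil\frac{n-1}{3}\rceil$, which equals $\lceil\frac n3\rceil$ unless $n\equiv1\pmod3$. In that case the shortest path between $1$ and $n$ is unique, and it cannot be directed both ways. So $\ordiam(P_n^3)\ge\lceil\frac n3\rceil$ for all $n\ge4$. Some lower bound on $n$ is needed in Theorem~\ref{thm:exact}, as $\ordiam(K_4)=3$. We have not optimized the threshold, and we do not determine the small exceptions.

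To prove Theorems~\ref{thm:conn} and~\ref{thm:stab}, we direct a short, centrally placed cycle and extend the orientation outwards in rounds. For $k$-connected triangulations, each round absorbs $k$ new vertices and increases the directed distances to and from the cycle by one. The undirected counterparts of this argument are the radius bounds of Ali, Dankelmann and Mukwembi~\cite{ADM} for $k$-connected plane graphs with bounded faces; see also the outerplanarity bounds of Biedl and Mondal~\cite{BM}. In proving Theorem~\ref{thm:exact} we use a vertex ordering in the spirit of the canonical orderings of de~Fraysseix, Pach and Pollack~\cite{FPP}, and small triples of edge-disjoint trees which are instances of Schnyder's decomposition~\cite{Schnyder}. The proofs rely only on standard facts about plane graphs.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:preliminaries} bounds the distances to and from a cycle in terms of the part of the graph on one side of it. In Section~\ref{sec:central} we choose the cycle and deduce Theorems~\ref{thm:conn} and~\ref{thm:stab}. Section~\ref{sec:exact} contains the proof of Theorem~\ref{thm:exact}.

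\medskip
We end the introduction with some notation. Graphs are finite and simple, and $[k]:=\{1,\dots,k\}$. The length of a cycle $C$ is $|C|$. An edge \emph{meets} a vertex set if it has an end in the set. Two disjoint vertex sets are \emph{nonadjacent} if no edge joins them. We write $d_G(x,y)$ for distance in a graph $G$, and $\vec d(x,y)$ for the length of a shortest directed path from $x$ to $y$ in the orientation being constructed. If an argument is a set, we take the minimum over that set. Edges to which a construction gives no direction may be oriented arbitrarily at the end.

\section{Preliminaries}\label{sec:preliminaries}

Throughout, $G$ is a planar triangulation on $n$ vertices, embedded in the sphere, and $V:=V(G)$. The neighbors of a vertex $a$, in their cyclic order around $a$, form a cycle, called the \emph{link} of $a$. A cycle $C$ of $G$ bounds two open discs. The sets of vertices in these discs are the \emph{sides} of $C$; a side may be empty. We call $W\subseteq V$ \emph{admissible} if $G-W$ is $2$-connected, which includes having at least three vertices. We record some standard facts.

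\begin{observation}\label{obs:basic}\leavevmode
\begin{itemize}
\item[(i)] Each side of a cycle is admissible. If $W$ is admissible and $w\in W$ has two neighbors outside $W$, then $W\setminus\{w\}$ is admissible.
\item[(ii)] Let $W$ be admissible. Call the set of vertices lying in one face of $G-W$ a \emph{piece} of $W$ if it is nonempty. The pieces partition $W$ and are pairwise nonadjacent. Each piece $U$ is a side of the cycle bounding its face, and each edge of this cycle lies in a triangle whose third vertex is in $U$.
\item[(iii)] A vertex cut $T$ of size three induces a triangle, and $G-T$ has exactly two components, whose vertex sets are the sides of this triangle.
\end{itemize}
\end{observation}

For the last assertion of (ii), consider the facial triangle of $G$ on the given edge inside the given face. If its third vertex were not in $W$, it would be the whole face of $G-W$, and $U$ would be empty.

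For a nonempty proper subset $W$ of $V$, with $S:=V\setminus W$, the \emph{depth} of $W$ is
\[
\rho(W):=\max_{w\in W}d_G(w,S).
\]
The \emph{oriented depth} $\odep(W)$ is the least $t$ such that the edges meeting $W$ can be oriented with $\vec d(S,w)\le t$ and $\vec d(w,S)\le t$ for all $w\in W$. We set $\rho(\emptyset)=\odep(\emptyset)=0$. If $W$ is admissible and nonempty, then $\odep(W)$ is at most the largest oriented depth of a piece of $W$, because the pieces can be oriented independently.

For an admissible set $W$, define
\begin{align*}
X(W)&:=\{w\in W: w\text{ has at least two neighbors outside }W\},\\
A(W)&:=\{a\in V\setminus W: a\text{ has a neighbor in }W\setminus X(W)\}.
\end{align*}

\begin{lemma}\label{lem:local}
Let $W$ be admissible, and put $X:=X(W)$ and $A:=A(W)$.
\begin{itemize}
\item[(i)] Each $a\in A$ has two neighbors in $X$, and has a neighbor in $W\setminus X$ that is adjacent to a vertex of $X$.
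\item[(ii)] $|X|\ge\min\{2,|W|\}$.
\item[(iii)] If $G$ is $k$-connected, where $k\in\{3,4,5\}$, and $X\ne W$, then $|X|+\min\{2,|A|\}\ge k$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $S:=V\setminus W$. For (i), choose neighbors $w\in W\setminus X$ and $b\in S$ of $a$. The link of $a$ consists of two internally disjoint paths from $w$ to $b$. On each path, let $x$ be the first vertex not in $W\setminus X$, and let $z$ be its predecessor. The only neighbor of $z$ in $S$ is $a$, so $x\notin S$. Thus $x\in X$, and $x$ is an internal vertex of the path. The two paths therefore give distinct vertices $x$, and either $z$ is as required.

For (ii) and (iii) we may assume $X\ne W$. The set $X\cup A$ separates $W\setminus X$ from $S\setminus A$. If $A=\emptyset$, then $|X|\ge3$ by $3$-connectivity, and otherwise $|X|\ge2$ by (i). This gives (ii).

If $|A|\le2$, then $S\setminus A\ne\emptyset$, so $|X|+|A|\ge k$. If $|A|\ge3$, then (iii) follows from $|X|\ge2$ unless $k=5$ and $|X|=2$. In that case, by (i), the set $X$ and three vertices of $A$ span a copy of $K_{2,3}$. As $n\ge6$, some face of this copy contains a vertex of $G$. The four vertices on that face separate it from the fifth vertex of the copy, contrary to $5$-connectivity.
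\end{proof}

We now describe the \emph{rounds} on an admissible set $W$. Let $W_0:=W$. In round $t\ge1$, put $X_t:=X(W_{t-1})$ and $A_t:=A(W_{t-1})$, and choose $\min\{2,|A_t|\}$ vertices of $A_t$. By Lemma~\ref{lem:local}(i), each chosen vertex $a$ has a neighbor $z_a\in W_{t-1}\setminus X_t$ adjacent to a vertex of $X_t$. The vertices $z_a$ are distinct, since each has only one neighbor outside $W_{t-1}$. Let $Z_t$ be the set of these vertices, and put
\[
W_t:=W_{t-1}\setminus(X_t\cup Z_t).
\]
Then $|Z_t|=\min\{2,|A_t|\}$, and $W_t$ is admissible by Observation~\ref{obs:basic}(i). By Lemma~\ref{lem:local}(ii), $W_t$ is eventually empty.

\begin{lemma}\label{lem:rounds}
For every $t\ge1$, we have $\odep(W)\le t+\odep(W_{t-1}\setminus X_t)$.
\end{lemma}

\begin{proof}
Let $S:=V\setminus W$ and $Z_0:=\emptyset$. We orient edges round by round, so that after round $t$ only edges of $G-W_t$ meeting $W$ are oriented and the following holds.
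\begin{quote}
Every $v\notin W_t$ has $\vec d(S,v)\le t+1$ and $\vec d(v,S)\le t+1$. At most one such $v$ has $\vec d(S,v)=t+1$, at most one has $\vec d(v,S)=t+1$, and no vertex has both.
\end{quote}
This is trivial for $t=0$. Suppose it holds after round $t-1$. Then any two distinct vertices outside $W_{t-1}$ can be named $p$ and $q$ so that
\begin{equation}\label{eq:name}
\vec d(S,p)\le t-1\qquad\text{and}\qquad \vec d(q,S)\le t-1.
\end{equation}
For each $x\in X_t$, name two of its neighbors outside $W_{t-1}$ in this way and orient $p\to x\to q$. At this point,
\begin{equation}\label{eq:half}
\vec d(S,v)\le t\quad\text{and}\quad\vec d(v,S)\le t\qquad\text{for all }v\notin W_{t-1}\setminus X_t.
\end{equation}
Next, name the chosen vertices of $A_t$ as in \eqref{eq:name}; if there is only one, give it a name for which the corresponding inequality holds. Orient $p\to z_p\to x$ and $x'\to z_q\to q$, where $x,x'\in X_t$ are neighbors of $z_p,z_q$, respectively. Then $\vec d(S,z_p)$ and $\vec d(z_q,S)$ are at most $t$, while $\vec d(z_p,S)$ and $\vec d(S,z_q)$ are at most $t+1$. This completes round $t$. No edge is oriented twice, since each edge we orient joins the vertex being treated to a vertex of $S$ or a vertex treated earlier.

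To prove the lemma, stop round $t$ at \eqref{eq:half}. No edge meeting $W_{t-1}\setminus X_t$ has been oriented, so we may orient these edges to attain $\odep(W_{t-1}\setminus X_t)$.
\end{proof}

\begin{lemma}\label{lem:rate}
If $G$ is $k$-connected, where $k\in\{3,4,5\}$, and $W$ is admissible, then $\odep(W)\le\frac{|W|}{k}+1$.
\end{lemma}

\begin{proof}
Let $t\ge1$ be least with $X_t=W_{t-1}$. By Lemma~\ref{lem:local}(iii), each earlier round removes at least $k$ vertices, so $k(t-1)\le|W|$. Lemma~\ref{lem:rounds} gives $\odep(W)\le t$.
\end{proof}

The next estimate is the one needed for Theorem~\ref{thm:stab}.

\begin{lemma}\label{lem:depth}
If $W$ is admissible, then $\odep(W)\le\frac{|W|+\rho(W)}{4}+1$.
\end{lemma}

\begin{proof}
We may assume $W\ne\emptyset$. Let $S_0=S_1=S:=V\setminus W$. For $j\ge2$, obtain $S_j$ from $S_{j-1}$ by adding every vertex that has two neighbors in $S_{j-1}$, at least one of which is in $S_{j-2}$. Each $V\setminus S_j$ is admissible and $X(V\setminus S_j)\subseteq S_{j+2}$, so $S_j=V$ for large $j$ by Lemma~\ref{lem:local}(ii). Let $\tau(v)$ be the least $j$ with $v\in S_j$. Thus $\tau=0$ on $S$, $\tau\ge2$ on $W$, and
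\begin{equation}\label{eq:tau}
\tau(v)\le\max\{\tau(p)+2,\ \tau(q)+1\}\qquad\text{whenever $p,q$ are distinct neighbors of $v$.}
\end{equation}

Each $v\in W$ has distinct neighbors $p,q$ with $\tau(p)\le\tau(v)-2$ and $\tau(q)\le\tau(v)-1$. Orient $q\to v\to p$ if $\tau(v)$ is even, and $p\to v\to q$ if $\tau(v)$ is odd. In both cases the chosen in-neighbor has a smaller value of $\lfloor\tau/2\rfloor$ than $v$, and the chosen out-neighbor has a smaller value of $\lceil\tau/2\rceil$. Hence $\odep(W)\le\lceil M/2\rceil$, where $M:=\max_v\tau(v)$. It suffices to show that
\begin{equation}\label{eq:count}
|W|\ge 2M-\rho(W)-2.
\end{equation}

For $j\ge2$, let $\lambda_j$ be the number of vertices $v$ with $\tau(v)=j$. We claim that for every edge $aw$:
\begin{itemize}
\item[(a)] if $\tau(a)+2\le j<\tau(w)$, then $\lambda_j\ge2$;
\item[(b)] if $a\in W$ and $\tau(w)\ge\tau(a)+2$, then $\lambda_{\tau(a)}+\lambda_{\tau(a)+1}\ge3$.
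\end{itemize}
Choose a neighbor $b$ of $a$ with $\tau(b)\le\tau(a)$, and with $\tau(b)<\tau(a)$ if $a\in W$. Consider the two paths from $b$ to $w$ in the link of $a$. For (a), take on each path the first vertex $y$ with $\tau(y)\ge j$. Applying \eqref{eq:tau} with $p=a$ and with $q$ the predecessor of $y$, we get $\tau(y)=j$. For (b), take on each path the first vertex $y$ with $\tau(y)\ge\tau(a)$. Applying \eqref{eq:tau} with $p$ the predecessor of $y$ and with $q=a$, we get $\tau(y)\le\tau(a)+1$. In both cases $y\notin\{b,w\}$, so the two paths give distinct vertices. This proves (a) and, counting $a$ as well, (b).

Let $v_0v_1\ldots v_r$ be a shortest path from $S$ to a vertex $v_r$ with $\tau(v_r)=M$. Then $r\le\rho(W)$ and $v_1,\dots,v_r\in W$. Put $M_i:=\max\{\tau(v_1),\dots,\tau(v_i)\}$. By (a) for the edge $v_0v_1$, we have $\lambda_j\ge2$ for $2\le j<M_1$. We claim that for $1\le i<r$,
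\begin{equation}\label{eq:step}
\sum_{M_i\le j<M_{i+1}}\lambda_j\ \ge\ 2(M_{i+1}-M_i)-1.
\end{equation}
As $\lambda_{M_i}\ge1$, this is clear if $M_{i+1}\le M_i+1$. Otherwise $\tau(v_{i+1})=M_{i+1}\ge M_i+2$, and we use the edge $v_iv_{i+1}$. If $\tau(v_i)<M_i$, then (a) gives $\lambda_j\ge2$ for $M_i<j<M_{i+1}$. If $\tau(v_i)=M_i$, then (b) shows that the first two terms sum to at least $3$, and (a) shows that each other term is at least $2$. So \eqref{eq:step} holds. Summing, and using $\lambda_M\ge1$, we obtain
\[
|W|\ge 2(M_1-2)+2(M-M_1)-(r-1)+1=2M-r-2,
\]
which proves \eqref{eq:count}.
\end{proof}

\section{Orientations from a central cycle}\label{sec:central}

The following lemma turns a bound on the oriented depth into a bound on the oriented diameter with the same leading coefficient.

\begin{lemma}\label{lem:center}
Let $k\ge3$ be an integer and let $\varepsilon\in\{0,1\}$. Put $\mu(W):=|W|+\varepsilon\rho(W)$ and $N:=n+\varepsilon\diam(G)$. Suppose that $\odep(W)\le\frac{\mu(W)}{k}+1$ for every side $W$ of every cycle of $G$. Then
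\[
\ordiam(G)\le\frac{N+4}{k}+4k-7.
\]
\end{lemma}

\begin{proof}
Clearly $\mu(U)\le\mu(U')$ when $U\subseteq U'$. If $U$ and $U'$ are nonadjacent, then every path between them has a vertex outside both. Hence $\rho(U)+\rho(U')\le\diam(G)$, and so
\begin{equation}\label{eq:mu}
\mu(U)+\mu(U')\le N-|V\setminus(U\cup U')|.
\end{equation}

Consider all triples $(C,U,W)$ in which $C$ is a cycle of length at most $4k-6$ with sides $U$ and $W$, and $\mu(U)\le\mu(W)$. A facial triangle gives such a triple. Choose one with $\mu(U)$ maximum and, subject to this, with $|W|$ minimum. We show that both $\odep(U)$ and $\odep(W)$ are at most
\[
h:=\frac{N-|C|-2}{2k}+2.
\]
By \eqref{eq:mu} we have $2\mu(U)\le N-|C|$, and therefore $\odep(U)\le\frac{N-|C|}{2k}+1\le h$.

Run the rounds on $W$. Let $t\ge1$ be least with $|X_t|+|Z_t|<2k$, and put $W^*:=W_{t-1}\setminus X_t$. Then
\begin{equation}\label{eq:removed}
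|W\setminus W^*|\ge 2k(t-1)+|X_t|.
\end{equation}
If $W^*=\emptyset$, then Lemma~\ref{lem:rounds} gives $\odep(W)\le t\le\frac{|W|}{2k}+1\le h$. So assume that $W^*\ne\emptyset$. Then $|X_t|\ge2$ by Lemma~\ref{lem:local}(ii). Let $U'$ be a piece of the admissible set $W^*$, let $C'$ be the cycle bounding its face, and let $W'$ be the other side of $C'$.

We first show that $|C'|\le4k-6$. By Observation~\ref{obs:basic}(ii), the ends of each edge of $C'$ have a common neighbor in $U'\subseteq W_{t-1}\setminus X_t$. It follows that $V(C')\subseteq X_t\cup A_t$, and that no edge of $C'$ has both ends in $A_t$. If $|A_t|\le2$, then $|C'|\le|X_t|+|Z_t|\le2k-1\le4k-6$. Otherwise $|Z_t|=2$, so $|C'|\le2|X_t|\le2(2k-3)$.

Next we show that $\mu(U')\le\mu(U)$. Every vertex of $C'$ has a neighbor in $W$, and no vertex of $U$ does. Hence $U\subseteq W'$ and $\mu(W')\ge\mu(U)$. Suppose that $\mu(U')>\mu(U)$. If also $\mu(W')>\mu(U)$, then $C'$ contradicts the maximality of $\mu(U)$. If $\mu(W')=\mu(U)$, then the triple $(C',W',U')$ contradicts the minimality of $|W|$, since $U'\subsetneq W$.

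The sets $U$ and $U'$ are nonadjacent, so \eqref{eq:mu} and \eqref{eq:removed} yield
\[
2\mu(U')\le\mu(U)+\mu(U')\le N-|C|-2k(t-1)-2.
\]
Thus $\odep(U')\le\frac{\mu(U')}{k}+1\le h-t$. This holds for every piece of $W^*$, so $\odep(W^*)\le h-t$, and Lemma~\ref{lem:rounds} gives $\odep(W)\le h$.

Orient $C$ cyclically, and orient the edges meeting $U$ and the edges meeting $W$ so as to attain the oriented depths. A path leaving either side does so at a vertex of $C$. So every vertex is within directed distance $h$ both to and from $V(C)$, and
\[
\ordiam(G)\le2h+|C|-1=\frac{N-2}{k}+3+\frac{k-1}{k}\,|C|\le\frac{N+4}{k}+4k-7,
\]
where the last step uses $|C|\le4k-6$.
\end{proof}

\conn*
\begin{proof}
By Lemma~\ref{lem:rate}, we may apply Lemma~\ref{lem:center} with $\varepsilon=0$.
\end{proof}

\stab*
\begin{proof}
By Lemma~\ref{lem:depth}, we may apply Lemma~\ref{lem:center} with $k=4$ and $\varepsilon=1$.
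\end{proof}

\begin{remark}
In the orientation constructed for Theorem~\ref{thm:conn}, any vertex of $C$ is within directed distance $h+|C|-1$ both to and from every vertex. Thus the oriented radius of a $k$-connected planar triangulation is at most $\frac{n}{2k}+O(1)$. The examples following Theorem~\ref{thm:conn} show that this is sharp up to the additive constant.
\end{remark}

\section{Planar triangulations with large order}\label{sec:exact}

By Theorem~\ref{thm:stab}, a counterexample to Theorem~\ref{thm:exact} has diameter at least $\frac n3-36$. Accordingly, in this section we assume that $V$ is partitioned into nonempty \emph{layers} $L_0,\dots,L_d$, that each edge lies within a layer or joins consecutive layers, and that
\[
\sigma:=n-3d+1\le109.
\]
We write $L_{>i}:=\bigcup_{j>i}L_j$, and define $L_{\ge i}$, $L_{<i}$ and $L_{\le i}$ similarly. For $0<i<d$, the layer $L_i$ is a vertex cut, so $|L_i|\ge3$. Hence all terms in
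\begin{equation}\label{eq:sigma}
\sigma=(|L_0|-1)+(|L_d|-1)+\sum_{i=1}^{d-1}(|L_i|-3)
\end{equation}
are nonnegative. A layer $L_i$ with $0<i<d$ is \emph{narrow} if $|L_i|=3$, and \emph{wide} otherwise. By Observation~\ref{obs:basic}(iii), a narrow layer $L_i$ induces a triangle with sides $L_{<i}$ and $L_{>i}$, which we call its \emph{left} and \emph{right} sides. The assumptions are preserved when the order of the layers is reversed, so each statement about right sides also applies to left sides. For $r\in\{0,1,2\}$, put
\[
f_r(j):=\ceil{\frac{j+r}{3}}.
\]

We first orient the right side of a narrow layer, keeping exact track of the rounding.

\begin{lemma}\label{lem:extend}
Let $L_i=\{v_1,v_2,v_3\}$ be a narrow layer, labeled in any order. Let $M:=|L_{\ge i}|$, and let $r,s\in\{0,1,2\}$ be distinct. The edges meeting $L_{>i}$ can be oriented so that the following hold.
\begin{itemize}
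\item[(i)] For each $w\in L_{\ge i}$ there are $g,g'\in[3]$ with
\[
\vec d(v_g,w)\le f_r(M)-f_r(g)\qquad\text{and}\qquad\vec d(w,v_{g'})\le f_s(M)-f_s(g').
\]
\item[(ii)] For all $x,y\in L_{\ge i}$, we have $\min\{\vec d(x,y),\ \vec d(x,L_i)+\vec d(L_i,y)\}\le\frac M3+260$.
\end{itemize}
\end{lemma}

\begin{proof}
We extend $v_1,v_2,v_3$ to an ordering $v_1,\dots,v_M$ of $L_{\ge i}$ such that
\begin{itemize}
\item[(a)] for each $j\ge4$, the vertex $v_j$ has two neighbors in $\{v_1,\dots,v_{j-2}\}$, and
\item[(b)] for each narrow layer $L_\ell$ with $\ell\ge i$, all of $L_i\cup\dots\cup L_\ell$ precedes all of $L_{>\ell}$.
\end{itemize}
First, any planar triangulation $H$ with a facial triangle $u_1u_2u_3$ has an ordering $u_1,u_2,u_3,\dots$ satisfying (a). Indeed, let $u_4$ be the third vertex of the other face containing $u_1u_2$. For $5\le j\le|V(H)|$, once $u_1,\dots,u_{j-1}$ are chosen, the set $W:=V(H)\setminus\{u_1,\dots,u_{j-2}\}$ is admissible in $H$ and has at least two vertices. By Lemma~\ref{lem:local}(ii) we may choose $u_j\in X(W)\setminus\{u_{j-1}\}$.

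Now suppose that $L_\ell$ is narrow and that $L_i\cup\dots\cup L_\ell$ has been ordered. Let $L_{\ell'}$ be the next narrow layer, or let $\ell'=d$ if there is none. Then $H:=G[L_\ell\cup\dots\cup L_{\ell'}]$ is a triangulation in which $L_\ell$ bounds a face. Order $H$ as above, taking $u_1,u_2,u_3$ to be the vertices of $L_\ell$ in their existing order, and append $u_4,u_5,\dots$ to the ordering. The gap between the positions of two vertices of $H$ is at least their gap in the ordering of $H$, so (a) is preserved. Repeating this gives the required ordering.

For $j\ge4$, choose neighbors $v_p,v_q$ of $v_j$ with $p\le j-3$ and $q\le j-2$, where $p\ne q$. Both $f_r$ and $f_s$ are smaller at $p$ than at $j$. We have $f_r(j-2)=f_r(j)$ only when $3$ divides $j+r$, and likewise for $s$. Since $r\ne s$, at least one of $f_r,f_s$ is smaller at $q$ than at $j$. So we can orient the two edges $v_pv_j$ and $v_qv_j$ so that $v_j$ has an in-neighbor with a smaller value of $f_r$ and an out-neighbor with a smaller value of $f_s$. Following the chosen in-neighbors, or the chosen out-neighbors, from $w$ until we arrive in $L_i$ proves (i).

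Call $L_\ell$ a \emph{turning layer} if $\ell>i$ and both $L_{\ell-1}$ and $L_\ell$ are narrow. By (b), a turning layer has the form $\{v_e,v_{e+1},v_{e+2}\}$. So far we have only oriented edges whose ends have indices differing by at least two, so $v_ev_{e+2}$ is the only edge of this layer that may have a direction. We can therefore make every turning layer a directed triangle.

A layer $L_\ell$ with $\ell>i$ that is not turning is the last layer, or a wide layer, or a narrow layer immediately after a wide one. A wide layer with $3+c$ vertices, together with a narrow layer immediately after it, has at most $6+c\le7c$ vertices. By \eqref{eq:sigma}, at most $7\sigma+1\le764$ vertices of $L_{>i}$ lie outside the turning layers.

Let $x=v_j$ and $y=v_{j'}$. Among $L_i$ and the turning layers, choose $T=\{v_e,v_{e+1},v_{e+2}\}$ with $e\le\min\{j,j'\}$ and with $e$ maximum. No vertex with index between $e+3$ and $\min\{j,j'\}$ is in a turning layer, so $\min\{j,j'\}-e\le766$. By (b), each of $x,y$ lies in $T$ or on its right side. Starting from $x$ and following the chosen out-neighbors, we must arrive in $T$, and we do so within $f_s(j)-f_s(e)\le\frac{j-e+2}{3}$ steps. In the same way $\vec d(T,y)\le\frac{j'-e+2}{3}$. Hence
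\[
\vec d(x,T)+\vec d(T,y)\le\frac{766+M+4}{3}\le\frac M3+258.
\]
If $T=L_i$, this proves (ii). Otherwise $T$ is a directed triangle, and $\vec d(x,y)\le\frac M3+260$.
\end{proof}

Applying Lemma~\ref{lem:extend} to both sides of a narrow layer may cost two further steps for crossing that layer. To avoid this cost, we arrange for all long paths on one side to start at a single vertex and to end at a single vertex.

Let $L_i$ be narrow. A bijection $r:L_i\to\{0,1,2\}$ is a \emph{right ranking} of $L_i$ if there are $h\in\{1,2\}$, with $L_{i+1},\dots,L_{i+h}$ narrow, and a labeling $L_{i+h}=\{v_1,v_2,v_3\}$ with the following property. For any distinct $a,b\in L_i$, there are edge-disjoint trees $F_a,F_b$ in $G$ such that, for $c\in\{a,b\}$,
\begin{equation}\label{eq:rank}
V(F_c)=\{c\}\cup L_{i+1}\cup\dots\cup L_{i+h}\qquad\text{and}\qquad d_{F_c}(c,v_j)\le h-1+f_{r(c)}(j)\quad\text{for }j\in[3].
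\end{equation}
We call $h$ the \emph{height} of the ranking.

Given such a ranking and distinct $a,b\in L_i$, orient $F_a$ away from $a$ and $F_b$ towards $b$. Then apply Lemma~\ref{lem:extend} to $L_{i+h}$, with $r(a)$ and $r(b)$ in place of $r$ and $s$. We call the result a \emph{right $(a,b)$-orientation}. It orients no edge inside $L_{\le i}$. Since $|L_{\ge i+h}|=|L_{>i}|-3(h-1)$, it follows from \eqref{eq:rank} and Lemma~\ref{lem:extend}(i) that
\begin{equation}\label{eq:far}
\vec d(a,w)\le f_{r(a)}(|L_{>i}|)\qquad\text{and}\qquad\vec d(w,b)\le f_{r(b)}(|L_{>i}|)\qquad\text{for all }w\in L_{>i+h}.
\end{equation}
\emph{Left rankings} and \emph{left $(a,b)$-orientations} are defined by reversing the order of the layers. In particular, paths in a left $(a,b)$-orientation also start at $a$ and end at $b$.

\begin{lemma}\label{lem:ranking}
Suppose that $L_i,L_{i+1},L_{i+2}$ are narrow. Then at least one of the following holds.
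\begin{itemize}
\item[(i)] $L_i$ has a right ranking whose vertex of rank $0$ is adjacent to every vertex of $L_{i+1}$.
\item[(ii)] $L_i$ has two right rankings with different vertices of rank $0$.
\end{itemize}
\end{lemma}

\begin{proof}
Two consecutive narrow layers induce a triangulation on six vertices, which is $P_6^3$ or the octahedron. The non-edges of $P_6^3$ form a path with three edges, and those of the octahedron form a perfect matching. All non-edges join the two layers. So we can label $L_i=\{x_1,x_2,x_3\}$ and $L_{i+1}=\{y_1,y_2,y_3\}$ so that one of the following two cases occurs.

\smallskip
\emph{Case 1: $x_j$ is adjacent to $y_\ell$ exactly when $\ell\le j$.} Consider the edge-disjoint trees with edge sets
\[
F_{x_3}:\ x_3y_1,\ x_3y_2,\ x_3y_3;\qquad F_{x_2}:\ x_2y_1,\ x_2y_2,\ y_2y_3;\qquad F_{x_1}:\ x_1y_1,\ y_1y_2,\ y_1y_3.
\]
The distances from the root to $(y_1,y_2,y_3)$ are $(1,1,1)$, $(1,1,2)$ and $(1,2,2)$, respectively. These are the values of $f_0$, $f_1$ and $f_2$ at $(1,2,3)$. Hence $r(x_j):=3-j$ is a right ranking of height $1$, and (i) holds.

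\smallskip
\emph{Case 2: the neighbors of $x_j$ in $L_{i+1}$ are $y_j$ and $y_{j+1}$, with indices modulo $3$.} Let $E_j$ be the tree with edges $x_jy_j$, $x_jy_{j+1}$ and $y_{j+1}y_{j+2}$. The trees $E_1,E_2,E_3$ are edge-disjoint.

Suppose first that $L_{i+1}\cup L_{i+2}$ induces $P_6^3$. By Case~1, $L_{i+1}$ has a right ranking $r_1$ of height $1$, with three edge-disjoint trees $F_{y_1},F_{y_2},F_{y_3}$. Fix $\theta\in\{0,1\}$, and put
\[
r(x_j):=r_1(y_{j+\theta})\qquad\text{and}\qquad F_{x_j}:=E_j\cup F_{y_{j+\theta}}.
\]
These trees are edge-disjoint and satisfy \eqref{eq:rank} with $h=2$. The two values of $\theta$ give different vertices of rank $0$, so (ii) holds.

Suppose now that $L_{i+1}\cup L_{i+2}$ induces the octahedron. Let $a,b\in L_i$ be distinct; by symmetry, $a=x_1$ and $b=x_2$. Each $z\in L_{i+2}$ has two neighbors in $L_{i+1}$, and they can be named $p\in\{y_1,y_2\}$ and $q\in\{y_2,y_3\}$ with $p\ne q$. For each $z$, add the edge $pz$ to $E_1$ and the edge $qz$ to $E_2$. In the resulting edge-disjoint trees, every vertex of $L_{i+2}$ is at distance $2$ from the root. Thus every bijection $L_i\to\{0,1,2\}$ is a right ranking of height $2$, and (ii) holds.
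\end{proof}

\exact*
\begin{proof}
Suppose not. Then $\ordiam(G)\ge\frac n3+1$, and Theorem~\ref{thm:stab} shows that $d:=\diam(G)$ satisfies $3d\ge n-108$. In particular, $d\ge1331$. Let $u$ be an end of a diametral path, and let $L_j$ be the set of vertices at distance $j$ from $u$. These layers satisfy the assumptions of this section. By \eqref{eq:sigma}, at most $109$ layers are wide. Splitting $L_{280},\dots,L_{1049}$ into $110$ blocks of seven consecutive layers, we find $i$ with $283\le i\le1046$ such that $L_{i-3},\dots,L_{i+3}$ are all narrow. Put $m:=|L_{>i}|$ and $m':=|L_{<i}|$, so that $n=m+m'+3$.

We construct an orientation, and indices $p,q$ with $i-3\le p<i<q\le i+3$, having three properties:
\begin{itemize}
\item[(A)] the set $K:=L_p\cup\dots\cup L_q$ induces a strongly connected digraph;
\item[(B)] the right side of $L_q$ and the left side of $L_p$ are oriented as in Lemma~\ref{lem:extend};
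\item[(C)] $\vec d(x,y)\le\lceil\frac n3\rceil$ and $\vec d(y,x)\le\lceil\frac n3\rceil$ for all $x\in L_{<p}$ and $y\in L_{>q}$.
\end{itemize}

By Lemma~\ref{lem:ranking}, $L_i$ has both left and right rankings. Given a right ranking $r$ and a left ranking $r'$ of $L_i$, define the \emph{cost} of $z\in L_i$ by
\[
c(z):=f_{r(z)}(m)+f_{r'(z)}(m').
\]
Since $f_0(j)+f_1(j)+f_2(j)=j+2$ for every integer $j$, the three costs sum to $n+1$.

\smallskip
\emph{Case 1: for some $r$ and $r'$, two distinct vertices $a,b\in L_i$ have cost at most $\lceil\frac n3\rceil$.}
Orient $L_i$ cyclically, and take a right $(a,b)$-orientation and a left $(b,a)$-orientation. Let $q-i$ and $i-p$ be the heights of $r$ and $r'$, respectively. Within $K$, each vertex can reach $L_i$ and be reached from $L_i$ along the trees of the rankings. So (A) and (B) hold. For $x\in L_{<p}$ and $y\in L_{>q}$, \eqref{eq:far} gives
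\[
\vec d(x,y)\le\vec d(x,a)+\vec d(a,y)\le c(a)\qquad\text{and}\qquad\vec d(y,x)\le\vec d(y,b)+\vec d(b,x)\le c(b).
\]
This proves (C).

\smallskip
\emph{Case 2: for all $r$ and $r'$, two vertices of $L_i$ have cost at least $\lceil\frac n3\rceil+1$.}
Fix $r$ and $r'$, and let $z$ be the third vertex of $L_i$. Then
\[
c(z)\le n+1-2\ceil{\frac n3}-2\le\ceil{\frac n3}-1.
\]
Each of the two summands in the cost varies by at most one over $L_i$. Hence both summands are strictly smaller at $z$ than at each of the other two vertices. This forces $r(z)=r'(z)=0$, and also $f_0(m)<f_1(m)$ and $f_0(m')<f_1(m')$. The last two inequalities say that $m$ and $m'$ are divisible by $3$.

Since $r$ and $r'$ were arbitrary, all left and right rankings of $L_i$ have the same vertex $z$ of rank $0$. By Lemma~\ref{lem:ranking}, applied on both sides, $z$ is adjacent to every vertex of $L_{i-1}\cup L_{i+1}$.

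By Lemma~\ref{lem:ranking} again, $L_{i+1}$ has a right ranking and $L_{i-1}$ has a left ranking. Let their heights be $q-(i+1)$ and $(i-1)-p$, respectively. Let $a,b\in L_{i+1}$ have ranks $0,1$, and let $a',b'\in L_{i-1}$ have ranks $0,1$, in this order. Take a right $(a,b)$-orientation and a left $(a',b')$-orientation. Orient each of $L_{i-1},L_i,L_{i+1}$ cyclically, and orient
\[
b'\to z\to a\qquad\text{and}\qquad b\to z\to a'.
\]
Again (A) and (B) hold. For $x\in L_{<p}$ and $y\in L_{>q}$, \eqref{eq:far} gives
\[
\vec d(x,y)\le f_1(m'-3)+2+f_0(m-3)=\frac{m'}{3}+2+\frac m3-1=\frac n3.
\]
Symmetrically, $\vec d(y,x)\le f_1(m-3)+2+f_0(m'-3)=\frac n3$. This proves (C).

\smallskip
It remains to consider pairs $x,y$ that both lie in $L_{\ge p}$, or both lie in $L_{\le q}$. By (A), and since $|K|\le21$, all directed distances within $K$ are at most $20$. Suppose that $x,y\in L_{\ge p}$, and let $M:=|L_{\ge q}|$. If both lie in $L_{\ge q}$, then Lemma~\ref{lem:extend}(ii) gives $\vec d(x,y)\le\frac M3+280$. Otherwise one of them lies in $K$, and Lemma~\ref{lem:extend}(i) gives $\vec d(x,y)\le20+\frac{M+1}{3}$. As $n-M=|L_{<q}|\ge3(q-1)\ge840$, we have $\vec d(x,y)\le\frac n3$ in both cases. The same argument applies when $x,y\in L_{\le q}$, because $|L_{>p}|\ge3(d-p-1)\ge840$.

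Thus the orientation has diameter at most $\lceil\frac n3\rceil$, a contradiction.
\end{proof}

\end{document}
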